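\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmples}[thm]{Examples}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eg}{\mathfrak g}
\newcommand{\ep}{\mathfrak p}
\newcommand{\ii}{\mathrm i}
\newcommand{\del}{\partial}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The K\"ahler Condition for Mixed Period Maps}
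\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent\textbf{Summary:} We determine all Hodge numbers for which the mixed Hodge metric is K\"ahler along every period map. We then show that every mixed period domain has a complete invariant metric which is K\"ahler along every period map and equals the mixed Hodge metric on the split locus. The main tool is a sharp lower bound for the Levi form of a canonical function measuring the size of Deligne's $\delta$.
}

\section{Introduction}

\subsection{Overview}
Let $S$ be a complex manifold carrying a real, graded-polarized variation of mixed Hodge structure. Locally the variation is given by a holomorphic, horizontal \emph{period map} to a classifying space $D$. The mixed Hodge metric $h$ of $D$ pulls back to a semi-positive hermitian form on $S$. We call the pullback \emph{K\"ahler} if its $(1,1)$-form is closed.

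Pearlstein and Peters \cite[Theorem 7.5]{PP} proved that this is the case when there are only two weights and these are adjacent. We replace their hypothesis by a necessary and sufficient condition on the Hodge numbers. We also show that no hypothesis is needed once the metric is corrected away from the mixed Hodge structures which split over $\R$. With two adjacent weights all structures split, so each of the two results contains the theorem of Pearlstein and Peters.

\subsection{The Pure Case}
If there is a single weight, $D$ is homogeneous under the group $G_\R$ of real isometries of the polarization. The Hodge metric is invariant, and therefore complete. It need not be K\"ahler on $D$, but Lu \cite{Lu} showed that it is K\"ahler along period maps. We want a metric with these three properties in the mixed case.

\subsection{Mixed Domains}
Fix a real vector space $V$, a weight filtration $W$, graded polarizations and Hodge numbers $h^{p,q}$. Let $D$ be the associated classifying space, and $G_\R$ the group of real automorphisms of these data. For $F\in D$, Deligne's bigrading $V_\C=\bigoplus I^{p,q}$ identifies $V_\C$ with $\gr^WV_\C$, which has a Hodge metric. The metric $h(x,y)=\tr(xy^*)$ induced on $T_FD\subset \End V_\C$ is the \emph{mixed Hodge metric}, due to Kaplan; see \cite[\S2]{PP}. We write
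\[
h=\sum_{m\ge0}h_m,\qquad h^{(t)}=\sum_{m\ge 0}t^{-m}h_m\quad(t>0),
\]
where $h_m$ is the contribution of the endomorphisms of weight $-m$.

The locus $D_\R\subset D$ of structures split over $\R$ is the zero set of Deligne's operator $\delta=\sum_{a,b\geq1}\delta^{-a,-b}$. Put
\[
\nu=\sum_{a,b\ge1}\|\delta^{-a,-b}\|^{2/(a+b)}.
\]
These exponents occur in Kato's heights of mixed motives \cite{Kato}. The continuous metric $h^{(1+\nu)}$ is the \emph{twisted metric} of Hayama and Pearlstein \cite[\S2]{HP}, in the version that uses $\delta$.

Besides the case of two adjacent weights, \cite[\S7]{PP} contains a pointwise criterion for the K\"ahler property, and verifies it for Hodge--Tate variations and for some special geometric variations. The sequel \cite{PP2} proves plurisubharmonicity of certain Hodge norms for several types of variations. Extensions of adjacent weights also give the positivity of the biextension metric \cite{Hain}, \cite[\S8]{PP} and of theta bundles \cite{BBT,GGR}. Bakker, Brunebarbe and Tsimerman \cite{BBT} combine this with o-minimality to prove quasi-projectivity of period images for admissible integral variations on algebraic spaces. We assume neither an integral structure nor admissibility.

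\subsection{Examples}\label{ssec:ex}
\begin{enumerate}
\item If $h^{1,1}=h^{0,0}=1$ are the only non-zero Hodge numbers, then $D=\C$ with a flat metric, and $D_\R=\R$.
\item If the non-zero Hodge numbers are $h^{1,1}=h^{1,0}=h^{0,1}=h^{0,0}=1$, then $D$ classifies the Hodge structures of $1$-motives. All tangent vectors are horizontal. We shall see that $h$ is not K\"ahler, and that no invariant K\"ahler metric is bounded below by a positive multiple of $h$.
\end{enumerate}

\subsection{Results}
\begin{enumerate}
\item A \emph{long step} is a pair of types $(p,q)\to(p-1,r)$ with $r<q$ and $h^{p,q}h^{p-1,r}\ne0$. Long steps are the places where a horizontal vector can lower the weight by two or more. We say that the Hodge numbers satisfy \emph{condition} (K) if, for every long step,
\begin{itemize}
\item[(K1)] $h^{p,q-1}=0$;
\item[(K2)] if $h^{p-1,q+1}\neq0$, then $p=q$, $\sum_t h^{p,t}=1$, and $h^{p-2,t}=0$ for all $t\le r+1$.
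\end{itemize}

\begin{mainthm}\label{thm:A}
The following are equivalent.
\begin{itemize}
\item[(i)] The mixed Hodge metric is K\"ahler along every period map to $D$.
\item[(ii)] It is K\"ahler along every immersive period map from a bidisk to $D$.
\item[(iii)] Both the Hodge numbers $(h^{p,q})$ and the dual Hodge numbers $(h^{-p,-q})$ satisfy \textup{(K)}.
\end{itemize}
\end{mainthm}

With two adjacent weights there are no long steps. Biextensions and higher normal functions are treated in Examples~\ref{ex:cases}.

\item When (K) fails, the metric can be corrected.

\begin{mainthm}\label{thm:B}
Every mixed period domain $D$ has a smooth, $G_\R$-invariant hermitian metric $\hat h$ such that
\begin{itemize}
\item[(a)] $\hat h$ is K\"ahler along every period map;
\item[(b)] $\hat h=h$ on $T_FD$ for all $F\in D_\R$;
\item[(c)] $\hat h$ is complete, and $\hat h\ge c\,h^{(1+\nu)}$ for a constant $c>0$.
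\end{itemize}
\end{mainthm}

Thus a complex manifold with an immersive mixed period map is K\"ahler, whatever its monodromy (Corollary~\ref{cor:kahler}).

\item For a real function $f$ let $\LL f$ be its Levi form, so that $\LL f(d/ds)=\del^2f/\del s\,\del\bar s$ on a disk. In horizontal directions the corrected metric is $h_0+h_1+\LL u$. We obtain $u$ from the function in the next theorem.

\begin{mainthm}\label{thm:C}
There is a canonical continuous $G_\R$-invariant function $\rho$ on $D$, with $C^{-1}\nu\le\rho\le C\nu$ for some $C>0$, such that along every horizontal holomorphic disk
\[
h_1+\LL\rho\ge0
\]
in the sense of distributions.
\end{mainthm}

In general the coefficient of $h_1$ cannot be lowered, and the twisted metric in Theorem~\ref{thm:B}(c) cannot be replaced by $h$ (Proposition~\ref{prop:sharp}). The passage from $\rho$ to the smooth function $u$ involves choices, so we do not claim that $\hat h$ is canonical.
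\end{enumerate}

\begin{rmq}
The definition of $\rho$ is suggested by two known constructions. Penacchio \cite{Pen} and Kapranov \cite{Kap} describe mixed Hodge structures by equivariant bundles on $\mathbb P^2$. Bundles on $\mathbb P^2$ framed along a line are described by ADHM matrices, whose norm is minimized by solving a moment map equation \cite{ADHM,Don}. Our $\rho$ is half of the minimal squared norm of such matrices. We construct the matrices directly and do not use either correspondence. The operators $P_1,P_2$ in \S\ref{ssec:second} are modelled on the twistor form of the Gauss--Manin connection \cite{Sim}.
\end{rmq}

\subsection{Structure}
In \S\ref{sec:class} we fix notation and decompose the Gauss--Manin connection. Theorem~\ref{thm:A} is proved in \S\ref{sec:kahler}. We define $\rho$ in \S\ref{sec:rho} and estimate its Levi form in \S\ref{sec:levi}, which gives Theorem~\ref{thm:C}. In \S\ref{sec:metric} we deduce Theorem~\ref{thm:B} and return to $1$-motives.

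\section{Classifying Spaces}\label{sec:class}

\subsection{Homogeneous Structure}\label{ssec:hom}
For background see \cite{Pe} and \cite[\S2]{PP}. At $F\in D$ we always identify $V_\C$ with
\[
H=\gr^WV_\C=\bigoplus H^{p,q}
\]
by the Deligne bigrading. A bar over an element of $H$ or $\End H$ denotes the conjugation of $\gr^W$. The filtration $\bar F$ is the usual conjugate of $F$ in $V_\C$. An operator of type $(a,b)$ has \emph{degree} $a$ and \emph{weight} $a+b$. We shall use the identities
\begin{equation}\label{eq:rules}
h(\bar x,\bar y)=h(y,x),\qquad h(x,[u,z])=h([x,z^*],u).
\end{equation}

The Lie algebra $\eg=\operatorname{Lie}(G_\R)\otimes\C$ contains all operators of negative weight. It contains an operator $x$ of type $(-1,1)$ if and only if $x^*=\bar x$. We have $T_FD=\bigoplus_{a<0}\eg^{a,b}$, and the horizontal subspace is
\[
\ep=\bigoplus_{m\ge0}\ep_m,\qquad \ep_m=\eg^{-1,1-m}.
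\]
Accordingly we write $x=\sum x_m=x_0+x_1+x_{\ge2}$. If $x,y\in\ep$ commute, then $(s_1,s_2)\mapsto e^{s_1x+s_2y}F$ is a period map near the origin, with tangent vectors $x$ and $y$ there.

Let $\Lambda=\bigoplus_{a,b<0}\eg^{a,b}$. By \cite[Prop.~2.20]{CKS}, each $F\in D$ is uniquely of the form $e^{\ii\delta}\hat F$, with $\hat F\in D_\R$ and $\delta$ a real element of $\Lambda$. All such pairs occur, and $I^{p,q}_F=e^{\ii\delta}I^{p,q}_{\hat F}$. The group $G_\R$ is transitive on $D_\R$ with compact stabilizers. Thus $\pi:F\mapsto\hat F$ makes $D$ a homogeneous vector bundle over $D_\R$, and the sets $\{\nu\le R\}$ are compact modulo $G_\R$.

Put $g=e^{-2\ii\delta}\in1+\Lambda$. The conjugation of $V_\C$ is then $v\mapsto g\bar v$, and
\begin{equation}\label{eq:Fbar}
\bar F^q\cap W_n=g\Big(\bigoplus_{b\ge q,\ a+b\le n}H^{a,b}\Big).
\end{equation}
We denote by $\eta\in\ep_{\ge2}$ the part of $g$ of degree $-1$. It is also the part of $-2\ii\delta$ of degree $-1$.

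Finally, choose a real splitting of $W$, and let $\lambda_t$ act by $t^{-n/2}$ in weight $n$. This \emph{dilation} is a biholomorphism of $D$ preserving the horizontal bundle. Its effect is to multiply the polarization of $\gr^W_n$ by $t^{-n}$, so that
\begin{equation}\label{eq:dil}
\lambda_t^*h_m=t^mh_m,\qquad \nu\circ\lambda_t=t\nu .
\end{equation}

\subsection{The Gauss--Manin Connection}
Consider a variation with flat connection $\nabla$. Let $\del+\bar\del$ be the Chern connection of the Hodge bundles $H^{p,q}$ of the associated pure variations. The shape of the following decomposition is due to Pearlstein \cite{Pe}; see also \cite[\S5.3]{PP}.

\begin{lemma}\label{lem:GM}
Let $\xi$ be a tangent vector of type $(1,0)$, with image $x\in\ep$ under the period map. Then
\[
\nabla_\xi=\del_\xi+x,\qquad \nabla_{\bar\xi}=\bar\del_{\bar\xi}+x_0^*+\tau(x),\qquad \tau(x)=\bar x_1+[\eta,x_0^*].
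\]
Moreover $\del_\xi\eta=-x_{\ge2}$. At a split point, $\del_\xi g=-x_{\ge2}$ and $\bar\del_{\bar\xi}g=\overline{x_{\ge2}}$.
\end{lemma}

\begin{proof}
Let $U_p=\bigoplus_{a\le p}H^{a,b}$. By \eqref{eq:Fbar}, $U_p=\sum_n\bar F^{n-p}\cap W_n$, and $\bar F^q$ induces the subspace $\bigoplus_{b\ge q}H^{p,b}$ of $U_p/U_{p-1}$.

The operator $\nabla_\xi$ preserves $W$ and $\bar F$, hence $U$, and it lowers $F$ by at most one. So it has degrees $0$ and $-1$, and its part of degree $0$ has type $(0,0)$. Likewise $\nabla_{\bar\xi}$ preserves $W$ and $F$, lowers $\bar F$ by at most one, and raises $U$ by at most one. So it has degrees $0$ and $1$, and its part of degree $1$ has type $(1,-1)$. The parts of weight zero are known from the pure case. This gives the two formulas, with some $\tau$ of degree $0$ and negative weight.

Since $\nabla$ is real, we have the operator identities
\[
(\bar\del_{\bar\xi}+x_0^*+\tau)\circ g=g\circ(\bar\del_{\bar\xi}+\bar x),\qquad
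(\del_\xi+x)\circ g=g\circ(\del_\xi+x_0+\bar\tau).
\]
In degree $0$ the first reads $\tau+x_0^*\eta=\bar x_1+\eta x_0^*$. In degree $-1$ the second reads $\del_\xi\eta+x=x_0+x_1$. For the last assertion, evaluate both identities at a point where $g=1$.
\end{proof}

\section{The K\"ahler Condition}\label{sec:kahler}

\subsection{The Obstruction}
For $x,y,z\in\ep$ and $\eta\in\ep_{\ge2}$ put
\begin{align*}
T(x,y,z)&=h(x_{\ge2},[\bar y_1,z])-h(y_{\ge2},[\bar x_1,z]),\\
T_\eta(x,y,z)&=h(x,[[\eta,y_0^*],z])-h(y,[[\eta,x_0^*],z]).
\end{align*}
The next result separates the criterion of \cite[Theorem 7.2]{PP} by weights. The calculation for $h_1$ is that of \cite[Theorem 7.5]{PP}.

\begin{prop}\label{prop:crit}
The forms $h_0$ and $h_1$ are K\"ahler along every period map. Each of the conditions \textup{(i)}, \textup{(ii)} of Theorem~\ref{thm:A} is equivalent to the following: $T$ and all $T_\eta$, $\eta\in\ep_{\ge2}$, vanish on commuting triples.
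\end{prop}

\begin{proof}
Let $x,y,z$ be the images of the coordinate vector fields $\del/\del s_j$, $\del/\del s_l$, $\del/\del s_k$. In negative degrees, the flatness of $\nabla$ says that $x,y,z$ commute, that $\del_jy=\del_lx$, and that $\bar\del_lz=-[\tau(y),z]$. Hence the coefficients of the exterior derivative of the $(1,1)$-form of $h_m$ are
\[
\del_jh(y_m,z_m)-\del_lh(x_m,z_m)=h(x_m,[\tau(y),z])-h(y_m,[\tau(x),z]).
\]
For $m=0$ this vanishes because $\tau$ lowers weights. For $m=1$ it vanishes because \eqref{eq:rules} and $z_0^*=\bar z_0$ give
\[
h(x_1,[\bar y_1,z_0])=h([x_1,\bar z_0],\bar y_1)=h(y_1,[\bar x_1,z_0]).
\]
The sum over $m\ge2$ is $T+T_\eta$. So the stated condition implies (i), and (i) implies (ii).

Assume (ii), and fix $H$. Using the period maps $e^{s_1x+s_2y}F$, we get $(T+T_\eta)(x,y,x)=0$ for commuting $x,y$. The expression is linear in its first argument and antilinear in its third, so by polarization it vanishes on all commuting triples. As $\delta$ varies, $\eta$ runs through a real subspace which spans $\ep_{\ge2}$ over $\C$. Since $T_\eta$ is antilinear in $\eta$, both $T$ and all $T_\eta$ vanish.
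\end{proof}

Transposition identifies the spaces $\ep$ for $H$ and for its dual. It preserves $h$, commutes with adjoints and conjugation, and reverses products. In particular the condition of Proposition~\ref{prop:crit} is invariant under duality.

\subsection{Sufficiency}
Assume (iii), and let $x,y,z$ lie in an abelian subspace $\mathfrak a\subset\ep$. If $x_{\ge2}$ is non-zero on $H^{p,q}$, then a long step starts at $(p,q)$, and $\bar y_1$ kills $H^{p,q}$ by (K1). Hence $h(x_{\ge2},z\bar y_1)=0$. By duality $h(x_{\ge2},\bar y_1z)=0$, and so $T=0$.

For $T_\eta$ it suffices, again by duality, to show that the bilinear form
\[
\Phi(x,y)=h(x,[\eta y_0^*,z])
\]
is symmetric on $\mathfrak a$. We may assume that $\eta$ has a single block $H^{p,q}\to H^{p-1,r}$. If $h^{p-1,q+1}=0$, then $\eta y_0^*=0$.

Otherwise (K2) applies. The space $\bigoplus_tH^{p,t}$ is a line $\C c=H^{p,p}$. Also $z\eta=0$, because $z$ maps $H^{p-1,r}$ into $\bigoplus_{t\le r+1}H^{p-2,t}=0$. Therefore $\Phi(x,y)=h(x,\eta y_0^*z)$ depends only on $xc$ and $y_0c$. If $y_0c=0$ for all $y\in\mathfrak a$, we are done. If not, choose $u\in\mathfrak a$ with $u_0c\ne0$. As $u_0$ is skew for the polarization, there is $v\in H^{p+1,p-1}$ with $uv=u_0v=c$. Define a linear form $\ell$ on $\mathfrak a$ by $xv=\ell(x)c$. Then
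\[
xc=xuv=uxv=\ell(x)\,uc .
\]
Hence $\Phi(x,y)=\ell(x)\ell(y)\Phi(u,u)$, which is symmetric. This proves (iii)$\Rightarrow$(i).

\subsection{Necessity}\label{ssec:nec}
Assume (ii). By duality it is enough to prove (K) for $(h^{p,q})$. For unit vectors $a,b\in H$ let $E_{ba}$ be the operator $v\mapsto h(v,a)b$. Then $E_{ba}^*=E_{ab}$ and $\overline{E_{ba}}=E_{\bar b\bar a}$. If $E_{ba}$ has type $(-1,1)$, it follows that
\begin{equation}\label{eq:S}
S_{ba}:=E_{ba}+E_{\bar a\bar b}\in\ep_0,\qquad h(S_{ba}a,b)=1+|h(a,\bar b)|^2\ne0 .
\end{equation}
Fix a long step $(p,q)\to(p-1,r)$ and unit vectors $c\in H^{p,q}$, $e\in H^{p-1,r}$.

\smallskip\noindent\textbf{Step 1.} Suppose that there is a unit vector $b\in H^{p,q-1}$. Take
\[
x=E_{ec},\qquad y=E_{\bar b\bar c}+E_{eb}.
\]
For weight reasons $xy=yx=0$. Let $\varepsilon=1$ if $r=q-1$, and $\varepsilon=0$ otherwise. Then $\bar y_1=E_{bc}+\varepsilon E_{\bar e\bar b}$, and
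\[
\overline{T(x,y,y)}=h([\bar y_1,y]c,e)=\varepsilon\,h(c,\bar c)\,h(\bar e,e)-1 .
\]
Replacing $e$ by $\ii e$ changes the sign of the first term, so this cannot vanish for both choices. This proves (K1).

\smallskip\noindent\textbf{Step 2.} From now on suppose that there is a unit vector $b\in H^{p-1,q+1}$. We claim that $p=q$ and $h^{p,p}=1$. If not, we can choose $c$ orthogonal to $\bar c$. Take $x=\eta=E_{ec}$ and $y=S_{bc}$. Then $xy=yx=0$, and by \eqref{eq:rules} and \eqref{eq:S}
\[
T_\eta(x,y,y)=\|[x,y^*]\|^2=\|xy^*\|^2=\|yc\|^2\ne0 .
\]
This proves the claim. Its dual says: if a long step ends at $(i,j)$ and $h^{i+1,j-1}\ne0$, then $i=j$.

\smallskip\noindent\textbf{Step 3.} We now have $p=q$ and $h^{p-1,p+1}=h^{p+1,p-1}\ne0$. Suppose that $h^{p,t}\ne0$ for some $t\ne p$. The case $t=p-1$ contradicts Step~1. So does $t=p+1$, using the long step $(p,p+1)\to(p-1,r)$. If $t\le p-2$, the long step $(p+1,p-1)\to(p,t)$ contradicts Step~2. If $t\ge p+2$, the long step $(p,t)\to(p-1,p+1)$ contradicts the dual of Step~2. Hence $\sum_th^{p,t}=1$.

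\smallskip\noindent\textbf{Step 4.} Finally, suppose that there is a unit vector $f\in H^{p-2,t}$ with $t\le r+1$. Put $u=E_{fe}$ if $t\le r$, and $u=S_{fe}$ if $t=r+1$. In both cases $u\in\ep$ and $ue\ne0$. Choose $c=\bar c$, and take
\[
x=u-uE_{eb},\qquad y=S_{bc}+E_{ec},\qquad \eta=E_{ec}.
\]
The image of $y$ is spanned by $c$ and $b+e$, so $xy=0$. For weight reasons $yx=0$ and $\eta x_0^*=0$. Also $x_0^*\eta=0$, since $H^{p,r-1}=0$ by Step~3. As $[\eta,y_0^*]=E_{eb}$, we get
\[
T_\eta(x,y,x)=h(x,[E_{eb},x])=h(x,-uE_{eb})=\|ue\|^2\ne0 .
\]
This contradiction proves (K2), and completes the proof of Theorem~\ref{thm:A}.\qed

\begin{exmples}\label{ex:cases}
We apply Theorem~\ref{thm:A} by listing the long steps.
\begin{enumerate}
\item Condition (i) holds for Hodge--Tate domains, as shown in \cite{PP}, and for all domains with $\Lambda=0$.
\item For the types $(1,1),(1,0),(0,1),(0,0)$ which occur in the first cohomology of an algebraic variety, it holds if and only if $h^{1,1}h^{1,0}h^{0,0}=0$.
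\item For biextensions, with graded quotients $\R(0)$, a structure of weight $-1$, and $\R(1)$, it holds if and only if $h^{0,-1}=0$.
\item For higher normal functions, that is, extensions of $\R(0)$ by a structure of weight $-d\le-2$, it holds if and only if either $h^{0,-d}h^{-1,1-d}=0$, or $d=2$ and $h^{-1,-1}=1$.
\item Given two weights $n$ and $n'\le n-2$, choose $p\ne q$ with $p+q=n$. Condition (i) fails as soon as $h^{p,q}$, $h^{p-1,q+1}$ and $h^{p-1,n'-p+1}$ are non-zero. So no condition on the weights alone can improve \cite[Theorem 7.5]{PP}.
\end{enumerate}
\end{exmples}

\section{A Canonical Potential}\label{sec:rho}

\subsection{Linear Data}
Let $F\in D$ and $n=p+q$. Using the induced filtrations on quotients, define
\[
K^{p,q}=F^p\cap\bar F^q\subset V_\C/W_{n-1},\qquad \tilde K^{p,q}=F^p\cap\bar F^q\subset V_\C/W_{n-2}.
\]
In every weight $\ge n-1$, the sum $F^p+\bar F^q$ is the whole graded quotient. Hence both spaces form smooth vector bundles on $D$, and by the snake lemma
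\begin{equation}\label{eq:grK}
\gr^WK^{p,q}=\gr^W\tilde K^{p,q}=\bigoplus_{a\ge p,\ b\ge q}H^{a,b}.
\end{equation}
So the projection $\tilde K^{p,q}\to K^{p,q}$ is an isomorphism. We write $k\mapsto\tilde k$ for its inverse. The element $\tilde k$ belongs to both $K^{p-1,q}$ and $K^{p,q-1}$. This defines maps $B_1,B_2$, and there is an evident inclusion $A$:
\[
B_1:K^{p,q}\to K^{p-1,q},\qquad B_2:K^{p,q}\to K^{p,q-1},\qquad A:H^{p,q}\to K^{p,q}.
\]
On \eqref{eq:grK} they induce the natural inclusions. Thus they are injective, and each $K^{p,q}$ is spanned by vectors obtained from $AH$ by applying words in $B_1,B_2$.

A \emph{pair of lifts} of $k\in K^{p,q}$ consists of representatives $v_1\in F^p$ and $v_2\in\bar F^q$ in $V_\C$. By \eqref{eq:Fbar}, the components $(v_2-v_1)^{p-1,b}$ with $b<q$ do not depend on the pair. Define
\[
J:K^{p,q}\to H^{p-1,q-1},\qquad Jk=(v_2-v_1)^{p-1,q-1}.
\]
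Since $\gr^W_{n-2}=F^p\oplus H^{p-1,q-1}\oplus\bar F^q$, we can choose lifts of $\tilde k$ such that
\begin{equation}\label{eq:normal}
v_2-v_1\equiv j:=Jk \pmod{W_{n-3}}.
\end{equation}
For such a pair we have, modulo $W_{n-3}$,
\begin{equation}\label{eq:tilde}
\widetilde{B_1k}=v_1+j=v_2,\qquad \widetilde{B_2k}=v_1=v_2-gj .
\end{equation}
Indeed, in each formula the two expressions lie in the required steps of $F$ and $\bar F$. Conjugation maps $K^{p,q}$ to $K^{q,p}$. It exchanges $B_1$ and $B_2$, preserves $A$, and by \eqref{eq:normal} changes $J$ to $-J$.

\begin{lemma}\label{lem:adhm}
We have $[B_1,B_2]+AJ=0$, and $g^{-a-1,-b-1}=JB_2^bB_1^aA$ for $a,b\ge0$.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:tilde}. A pair of lifts of $\tilde k$ is a pair of lifts of $B_2k$. By induction on $b$ we get, for any pair of lifts of $k\in K^{p,q}$,
\[
JB_2^bk=(v_2-v_1)^{p-1,q-1-b}.
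\]
Now let $e\in H^{p,q}$. Put $v_2=ge$, and let $v_1$ be the sum of the components of $ge$ with first index $\ge p-a$. Then $v_2-v_1\in W_{n-a-2}$, and by induction on $a$ this pair represents $\widetilde{B_1^aAe}$. Hence $JB_2^bB_1^aAe=(ge)^{p-a-1,q-b-1}$.
\end{proof}

After a Tate twist we may assume that $h^{p,q}=0$ unless $p,q\ge0$. The sum of the $K^{p,q}$ with $\min(p,q)\le0$ is then stable under $B_1,B_2$ and killed by $J$. We divide by it, and obtain operators on the bundle of finite rank
\[
K=\bigoplus_{p,q\ge1}K^{p,q}.
\]
They still satisfy Lemma~\ref{lem:adhm}, and $AH$ still generates $K$. We write $X=(B_1,B_2,A,J)$.

\subsection{The Potential}
A \emph{graded metric} on $K$ is a hermitian metric $\kappa$ for which the $K^{p,q}$ are orthogonal. Together with the Hodge metric of $H$ it defines Hilbert--Schmidt norms, and we put
\[
\|X\|^2_\kappa=\|B_1\|^2+\|B_2\|^2+\|A\|^2+\|J\|^2.
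\]

\begin{dfn}
For $F\in D$, let $\rho(F)=\frac12\inf_\kappa\|X\|_\kappa^2$, the infimum being taken over all graded metrics.
\end{dfn}

This does not depend on the Tate twist. A larger twist adds summands $K^{p,q}$ whose sum is stable under the $B_i$ and killed by $J$. Their contribution tends to zero if we scale their metrics by $\varepsilon^{l-p-q}$, with $l$ large and $\varepsilon\to0$.

\begin{prop}\label{prop:rho}
The function $\rho$ is continuous and $G_\R$-invariant. It satisfies $\rho\circ\lambda_t=t\rho$, $C^{-1}\nu\le\rho\le C\nu$, and
\begin{equation}\label{eq:gbound}
\|g^{-a,-b}\|^2\le(2\rho)^{a+b}\qquad(a,b\ge1).
\end{equation}
\end{prop}

\begin{proof}
Invariance follows from functoriality. In local trivializations, $X$ is a continuous map to a representation of the reductive group $\mathcal G=\prod\operatorname{GL}(K^{p,q})$, and $2\rho=m(X)$, where $m(X)=\inf_{\sigma\in\mathcal G}\|\sigma X\|^2$. Being an infimum, $m$ is upper semicontinuous.

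By Kempf and Ness \cite{KN}, a vector of minimal length in its orbit has a closed orbit. So $m(X)$ is attained on the unique closed orbit in $\overline{\mathcal GX}$, and this orbit depends only on the values of the invariant polynomials at $X$. Let $X_i\to X$, and let $Y_i$ have minimal length in $\overline{\mathcal GX_i}$. The $Y_i$ are bounded. Any limit point $Y$ has the same invariants as $X$, and so $m(X)=m(Y)\le\|Y\|^2$. Thus $m$ is also lower semicontinuous.

If we scale the metric of $H^{p,q}$ by $t^{-p-q}$ and that of $K^{p,q}$ by $t^{1-p-q}$, then $\|X\|^2$ is multiplied by $t$. Hence $\rho\circ\lambda_t=t\rho$, for any choice of real splitting. A split point is fixed by the dilations of its own splitting, so $\rho=0$ on $D_\R$. The estimate \eqref{eq:gbound} follows from Lemma~\ref{lem:adhm}, and shows that $\rho>0$ elsewhere. Since $\{\nu=1\}$ is compact modulo $G_\R$, the comparison with $\nu$ follows from \eqref{eq:dil}.
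\end{proof}

\begin{lemma}\label{lem:balanced}
Consider a smooth family of points of $D$ at which $J$ is injective on $K^{1,1}$. Then the infimum defining $\rho$ is attained at a unique graded metric, which varies smoothly in the family. For this metric
\begin{equation}\label{eq:moment}
B_1^*B_1+B_2^*B_2+J^*J=B_1B_1^*+B_2B_2^*+AA^* .
\end{equation}
\end{lemma}

\begin{proof}
A bound on $\|X\|_\kappa$ bounds $\kappa$ from above, because $AH$ generates $K$. It also bounds $\kappa$ from below, because $JB_1^{p-1}B_2^{q-1}$ is injective on $K^{p,q}$. So a minimum exists.

Let $\xi$ be a graded self-adjoint operator on $K$, extended by zero on $H$. Along the path $\kappa(e^{t\xi}\cdot,\cdot)$, the first two derivatives of $\|X\|^2$ are
\[
\tr\xi\big([B_1,B_1^*]+[B_2,B_2^*]+AA^*-J^*J\big)\quad\text{and}\quad\|[\xi,X]\|^2 .
\]
The first gives \eqref{eq:moment}. The second is positive for $\xi\ne0$, again because $AH$ generates $K$. So there is only one critical point, and it is non-degenerate. Smoothness follows from the implicit function theorem.
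\end{proof}

\section{The Levi Form of the Potential}\label{sec:levi}

We work along a horizontal disk with coordinate $s$. Let $x\in\ep$ be the image of $d/ds$, and put
\[
\alpha=x_0,\qquad \beta=x_1,\qquad\gamma=\bar x_1 .
\]
In this section $\del$ and $\bar\del$ are the covariant derivatives in the directions $\del/\del s$ and $\del/\del\bar s$, and juxtaposition means composition of operators. The derivatives of a bundle map $Y$ are written $\dot Y=[\del,Y]$ and $Y'=[\bar\del,Y]$.

By Lemma~\ref{lem:GM}, the components of $[\nabla_s,\nabla_{\bar s}]=0$ of weights $0$ and $-1$ are
\begin{equation}\label{eq:flat}
[\del,\bar\del]=[\alpha^*,\alpha],\quad [\bar\del,\alpha]=[\del,\alpha^*]=0,\quad \beta'=[\alpha,\gamma],\quad\dot\gamma=[\alpha^*,\beta].
\end{equation}
The first of these allows us to define
\begin{equation}\label{eq:box}
\Box Y=[\del,Y']-[\alpha^*,[\alpha,Y]]=[\bar\del,\dot Y]-[\alpha,[\alpha^*,Y]].
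\end{equation}
The component of type $(-1,-1)$ is $x_2'=[\beta,\gamma]+[\alpha,[\eta_2,\alpha^*]]$. Since $x_2=-\dot\eta_2$ and $\eta_2=g^{-1,-1}=JA$, it reads
\begin{equation}\label{eq:flat2}
\Box(JA)+[\beta,\gamma]=0 .
\end{equation}

\subsection{First Order Calculations}
For a section $k$ of $K^{p,q}$, transversality shows that
\[
\DD_1k:=\nabla_s\tilde k\in K^{p-1,q},\qquad \DD_2k:=\nabla_{\bar s}\tilde k\in K^{p,q-1}.
\]
These are differential operators with symbols $B_1$ and $B_2$. Like the $B_i$, they descend to $K$.

\begin{lemma}\label{lem:first}
The following identities hold:
\begin{align*}
[\DD_1,B_1]&=A\alpha J, & [\DD_2,B_2]&=-A\alpha^*J,\\
[\DD_1,B_2]&=-A\del J, & [\DD_2,B_1]&=A\bar\del J,\\
\DD_1A&=B_1A\del+B_2A\alpha+A\beta, & \DD_2A&=B_2A\bar\del+B_1A\alpha^*+A\gamma,\\
J\DD_1&=\del JB_1+\alpha JB_2+\beta J, & J\DD_2&=\bar\del JB_2+\alpha^*JB_1+\gamma J.
\end{align*}
\end{lemma}

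\begin{proof}
The second column is conjugate to the first. Let $k$ be a section of $K^{p,q}$, with smooth lifts as in \eqref{eq:normal}. Modulo $W_{n-3}$ we have $\nabla_sj=\del j+\alpha j$. So, as in \eqref{eq:tilde},
\[
\widetilde{\DD_1k}=\nabla_sv_1+\del j=\nabla_sv_2-g\alpha j .
\]
On the other hand, \eqref{eq:tilde} gives $\DD_1B_1k=\nabla_sv_1+\del j+\alpha j$ and $\DD_1B_2k=\nabla_sv_1$. This proves the first two identities.

For a section $e$ of $H^{p,q}$ we have $\widetilde{Ae}=e$ and $\nabla_se=\del e+\alpha e+\beta e$ modulo $W_{n-2}$. This is the third identity.

For the fourth, put $d=v_2-v_1\in W_{n-2}$. Then $J\DD_1k$ is the component of $\nabla_sd$ of type $(p-2,q-1)$, which equals
\[
\del d^{p-2,q-1}+\alpha d^{p-1,q-2}+\beta d^{p-1,q-1}=\del JB_1k+\alpha JB_2k+\beta Jk .\qedhere
\]
\end{proof}

Choose a smooth graded frame of $K$. Let $\del,\bar\del$ act on $K$ by differentiating coefficients, and let $\alpha,\alpha^*$ act on $K$ by zero. Then \eqref{eq:box} applies to all maps between $K$ and $H$. Define bundle endomorphisms of $K$ by
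\[
\DD_1=\del B_1+\beta_L=B_1\del+\beta_R,\qquad \DD_2=\bar\del B_2+\gamma_L=B_2\bar\del+\gamma_R,
\]
so that
\begin{equation}\label{eq:LR}
\beta_R-\beta_L=\dot B_1,\qquad\gamma_R-\gamma_L=B_2' .
\end{equation}
Put $M=K\oplus K\oplus H$, and define $a:K\to M$ and $b:M\to K$ by
\[
a=\begin{pmatrix}-B_1\\-B_2\\J\end{pmatrix},\qquad b=\begin{pmatrix}B_2&-B_1&A\end{pmatrix}.
\]
Then $ba=0$ by Lemma~\ref{lem:adhm}, and $b$ is surjective. Finally, define endomorphisms of $M$ by
\[
\beta_M=\begin{pmatrix}\beta_R&0&A\alpha\\ \dot B_2&\beta_L&\dot A\\ -\dot J&-\alpha J&\beta\end{pmatrix},\qquad
\gamma_M=\begin{pmatrix}\gamma_L&B_1'&-A'\\ 0&\gamma_R&-A\alpha^*\\ -\alpha^*J&-J'&\gamma\end{pmatrix}.
\]

\begin{corr}\label{cor:chain}
We have $\beta_Ma=a\beta_L$, $b\beta_M=\beta_Rb$, $\gamma_Ma=a\gamma_L$ and $b\gamma_M=\gamma_Rb$.
\end{corr}

\begin{proof}
Insert the two expressions for $\DD_1$ in Lemma~\ref{lem:first}, and use $[B_1,B_2]=-AJ$. This gives
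\begin{gather*}
\beta_RB_1-B_1\beta_L=A\alpha J,\\
[\beta_L,B_2]+\dot B_2B_1=\dot AJ,\qquad [\beta_R,B_2]+B_1\dot B_2=-A\dot J,\\
\beta_RA+B_1\dot A=B_2A\alpha+A\beta,\qquad J\beta_L=\dot JB_1+\alpha JB_2+\beta J .
\end{gather*}
These are the entries of the first two equations. The other two follow in the same way from the identities for $\DD_2$.
\end{proof}

\subsection{Second Order Calculations}\label{ssec:second}
The next identity expresses the second derivatives of $X$ through a commutator.

\begin{prop}\label{prop:second}
We have $[\beta_M,\gamma_M]=a\mu_1+\mu_2b$, where
\[
\mu_1=\begin{pmatrix}\dot\gamma_L&-\beta_L'&-\Box A\end{pmatrix},\qquad
\mu_2=\begin{pmatrix}\beta_R'\\ \dot\gamma_R\\-\Box J\end{pmatrix}.
\]
\end{prop}

\begin{proof}
Let $e_1,e_2:K\to M$ be the two inclusions and $e_1^*,e_2^*$ the projections. For parameters $z,w\in\C$ consider the complex
\[
K\xrightarrow{\ a+ze_1+we_2\ }M\xrightarrow{\ b+ze_2^*-we_1^*\ }K .
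\]
We label its terms by $\bullet=L,M,R$. The operators
\[
P_1=z\del+w\alpha+\beta_\bullet,\qquad P_2=z\alpha^*+w\bar\del+\gamma_\bullet
\]
commute with the differentials. For the terms quadratic in $z,w$ this is immediate. For the linear terms it follows from \eqref{eq:LR} and the first two rows and columns of $\beta_M,\gamma_M$. For the constant terms it is Corollary~\ref{cor:chain}.

By \eqref{eq:flat},
\[
[P_1,P_2]=z\big(\dot\gamma_\bullet-[\alpha^*,\beta_\bullet]\big)+w\big([\alpha,\gamma_\bullet]-\beta_\bullet'\big)+[\beta_\bullet,\gamma_\bullet].
\]
Using \eqref{eq:flat}, \eqref{eq:box} and \eqref{eq:LR}, we find
\begin{align*}
\dot\gamma_M-[\alpha^*,\beta_M]&=\begin{pmatrix}\dot\gamma_L&\Box B_1&-\Box A\\0&\dot\gamma_R&0\\0&-\Box J&0\end{pmatrix}=e_1\mu_1+\mu_2e_2^*,\\
[\alpha,\gamma_M]-\beta_M'&=\begin{pmatrix}-\beta_R'&0&0\\-\Box B_2&-\beta_L'&-\Box A\\ \Box J&0&0\end{pmatrix}=e_2\mu_1-\mu_2e_1^* .
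\end{align*}
On the terms $L$ and $R$, the linear part of $[P_1,P_2]$ is $\mu_1(ze_1+we_2)$ and $(ze_2^*-we_1^*)\mu_2$ respectively. Subtract from $[P_1,P_2]$ the chain map defined by the homotopy $(\mu_1,\mu_2)$. We obtain a chain map $(\Theta_L,\Theta_M,\Theta_R)$ which is independent of $z,w$, with
\[
\Theta_M=[\beta_M,\gamma_M]-a\mu_1-\mu_2b.
\]

Such a map commutes with the coefficients of $z$ and $w$ in the differentials. Hence $\Theta_L=\Theta_R$ and $\Theta_M=\operatorname{diag}(\Theta_L,\Theta_L,\Theta_H)$. The last entry is
\begin{align*}
\Theta_H&=[\beta,\gamma]+\dot JA'+J'\dot A+\alpha JA\alpha^*+\alpha^*JA\alpha+J(\Box A)+(\Box J)A\\
&=[\beta,\gamma]+\Box(JA),
\end{align*}
which vanishes by \eqref{eq:flat2}. Now $\Theta_Lb=b\Theta_M$ says that $\Theta_L$ commutes with $B_1,B_2$ and kills $AH$. Therefore $\Theta_L=0$, and $\Theta_M=0$.
\end{proof}

\subsection{The Estimate}

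\begin{prop}\label{prop:levi}
Suppose that $J$ is injective on $K^{1,1}$ along the disk. Then $\rho$ is smooth on the disk, and $\del^2\rho/\del s\,\del\bar s\ge-\|\beta\|^2$.
\end{prop}

\begin{proof}
Give $K$ the metric of Lemma~\ref{lem:balanced}, and take the frame of $K$ to be unitary. Write $\langle\ ,\ \rangle$ for the Hilbert--Schmidt product. Since $2\rho=\|X\|^2$, formula \eqref{eq:box} gives
\[
2\frac{\del^2\rho}{\del s\,\del\bar s}=\|\dot X\|^2+\|[\alpha,X]\|^2+\|X'\|^2+\|[\alpha^*,X]\|^2+2\re\langle\Box X,X\rangle .
\]
From \eqref{eq:LR} and the entries of $\beta_M,\gamma_M$ we have
\begin{align*}
N_\beta&:=\|\beta_M\|^2-2\re\langle\beta_L,\beta_R\rangle=\|\dot X\|^2+\|[\alpha,X]\|^2+\|\beta\|^2,\\
N_\gamma&:=\|\gamma_M\|^2-2\re\langle\gamma_L,\gamma_R\rangle=\|X'\|^2+\|[\alpha^*,X]\|^2+\|\gamma\|^2 .
\end{align*}
As $\|\gamma\|=\|\beta\|$, it suffices to prove that
\begin{equation}\label{eq:goal}
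2|\langle\Box X,X\rangle|\le N_\beta+N_\gamma .
\end{equation}

Equation \eqref{eq:moment} says that $a^*a=bb^*$. This operator is positive definite because $b$ is surjective. Let $f$ be its positive square root. The maps $af^{-1}$ and $b^*f^{-1}$ are isometric embeddings of $K$, with orthogonal images. They give an orthogonal decomposition
\[
M=\operatorname{im}a\oplus(\ker b\cap\ker a^*)\oplus\operatorname{im}b^*,
\]
whose outer summands are identified with $K$. By Corollary~\ref{cor:chain}, $\beta_M$ and $\gamma_M$ are upper triangular for it. Their blocks $\beta_{ij},\gamma_{ij}$ satisfy
\[
\beta_{11}=f\beta_Lf^{-1},\qquad\beta_{33}=f^{-1}\beta_Rf,
\]
and likewise for $\gamma$. In particular $\langle\beta_{11},\beta_{33}\rangle=\langle\beta_L,\beta_R\rangle$, so that
\begin{equation}\label{eq:N}
N_\beta=\|\beta_{11}-\beta_{33}\|^2+\|\beta_{13}\|^2+\|\beta_{12}\|^2+\|\beta_{23}\|^2+\|\beta_{22}\|^2 .
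\end{equation}
The same formula holds for $N_\gamma$.

By Proposition~\ref{prop:second}, the $(1,3)$ block of $[\beta_M,\gamma_M]$ is
\[
f^{-1}a^*(a\mu_1+\mu_2b)b^*f^{-1}=f\mu_1b^*f^{-1}+f^{-1}a^*\mu_2f .
\]
Its trace is $\langle\mu_1,b\rangle+\langle\mu_2,a\rangle$, which equals $-\langle\Box X,X\rangle$ by \eqref{eq:LR}. Computing the same trace from the triangular matrices gives
\[
-\langle\Box X,X\rangle=\tr\big((\beta_{11}-\beta_{33})\gamma_{13}-(\gamma_{11}-\gamma_{33})\beta_{13}+\beta_{12}\gamma_{23}-\gamma_{12}\beta_{23}\big).
\]
Apply $2|\tr(YZ)|\le\|Y\|^2+\|Z\|^2$ to each of the four terms. By \eqref{eq:N} we obtain \eqref{eq:goal}.
\end{proof}

\subsection{The General Case}
We remove the injectivity hypothesis by adding a constant Hodge structure in low weight.

\begin{prop}\label{prop:approx}
There are smooth functions $\rho_\varepsilon\ge\rho$ on $D$, converging to $\rho$ uniformly on compact sets as $\varepsilon\to0$, with $h_1+\LL\rho_\varepsilon\ge0$ on horizontal vectors.
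\end{prop}

\begin{proof}
Twist so that $h^{p,q}=0$ unless $p,q\ge1$. Then $K^{1,1}=V_\C$. Let $V^\flat$ be a second copy of $V$, with the Hodge structure of type $(0,0)$ and any polarization. On $V^\sharp=V\oplus V^\flat$, let $N$ be the identity map $V\to V^\flat$, extended by zero. For $\varepsilon>0$ put
\[
F^\sharp=e^{\ii\varepsilon N}(F\oplus F^\flat).
\]
Since $N$ is constant, $F\mapsto F^\sharp$ is holomorphic and takes horizontal disks to horizontal disks. The quotient $V^\sharp/W_0$ is the original structure, and weight $1$ does not occur. Hence $\beta$ is unchanged.

For $p,q\ge1$, the spaces $K^{p,q}$ and $\tilde K^{p,q}$ depend only on $V^\sharp/W_0$. So $K$, $B_1$, $B_2$ and $A$ are unchanged, with $A=0$ on $V^\flat$. The map $J$ is unchanged except on $K^{1,1}$, where it was zero. There $v$ has the pair of lifts $v\pm\ii\varepsilon Nv$, and so $J^\sharp=-2\ii\varepsilon N$ is injective.

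By Lemma~\ref{lem:balanced} and Proposition~\ref{prop:levi}, the function
\[
\rho_\varepsilon(F):=\rho(F^\sharp)=\tfrac12\inf_\kappa\big(\|X\|^2_\kappa+4\varepsilon^2\|N|_{K^{1,1}}\|_\kappa^2\big)
\]
is smooth and satisfies the inequality. As $\varepsilon\to0$ it decreases to $\rho$. Since $\rho$ is continuous, Dini's theorem gives locally uniform convergence.
\end{proof}

Propositions~\ref{prop:rho} and~\ref{prop:approx} prove Theorem~\ref{thm:C}.

\section{A Complete Invariant Metric}\label{sec:metric}

In this section, inequalities involving Levi forms are meant on horizontal vectors. Recall that the sets $\{\rho\le R\}$ are compact modulo $G_\R$.

\subsection{Invariant Smoothing}
The functions $\rho_\varepsilon$ depend on the polarization of $V^\flat$, and need not be invariant. We restore invariance by an exponential average.

\begin{lemma}\label{lem:smooth}
Given $R,\zeta>0$, there is a smooth $G_\R$-invariant function $\tilde\rho$ on $D$ such that
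\[
|\tilde\rho-\rho|\le\zeta,\qquad h_1+\LL\tilde\rho\ge-\zeta h\qquad\text{on }\{\rho\le R\}.
\]
\end{lemma}

\begin{proof}
Let $d\sigma$ be a right Haar measure on $G_\R$. Let $\chi\ge0$ be the pullback under $\pi:D\to D_\R$ of a smooth function with compact support, normalized by $\int\chi(\sigma F)^2d\sigma=1$. This integral is independent of $F$. So is the finite measure $v$ of $\{\sigma\mid\chi(\sigma F)\ne0\}$.

The set $Z=\operatorname{supp}\chi\cap\{\rho\le R\}$ is compact. Given $n>0$, choose $\varepsilon$ with $\rho_\varepsilon\le\rho+1/n$ on $Z$, and put
\[
\phi=\chi^2e^{n\rho_\varepsilon},\qquad\tilde\rho(F)=\frac1n\log\int_{G_\R}\phi(\sigma F)\,d\sigma .
\]
This function is smooth and invariant, and $\rho\le\tilde\rho\le\rho+1/n$ on $\{\rho\le R\}$.

Take a horizontal disk through a point of $\{\rho\le R\}$, with tangent vector $x$ there. At a zero of $\phi$ we have $\phi_s=0$ and $\phi_{s\bar s}\ge0$. So the Cauchy--Schwarz inequality gives
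\[
n\tilde\rho_{s\bar s}\int\phi\,d\sigma\ \ge\ \int_{\phi>0}\Big(\phi_{s\bar s}-\frac{|\phi_s|^2}{\phi}\Big)d\sigma .
\]
The integrand on the right is
\[
n\phi\,(\rho_\varepsilon)_{s\bar s}+2e^{n\rho_\varepsilon}(\chi\chi_{s\bar s}-|\chi_s|^2)\ \ge\ -n\phi\|x_1\|^2-C_1e^{n\rho+1}\|x\|^2,
\]
where $C_1$ depends only on $\chi$ and $Z$. Here we used the invariance of $\rho$, $h_1$ and $h$. Since $\int\phi\,d\sigma\ge e^{n\rho}$, we get $h_1+\LL\tilde\rho\ge-(eC_1v/n)h$. It remains to take $n$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
We first correct the metric near $D_\R$. We then carry the correction outwards by dilations, and use $\rho$ to glue the pieces by Richberg's method \cite{Ri}.

\smallskip\noindent\textbf{The correction near $D_\R$.}
Let $\psi=\frac12\|g-1\|^2$. This function is smooth and invariant. By Lemma~\ref{lem:GM}, $\LL\psi(x)=\|x_{\ge2}\|^2$ at split points. Therefore, on horizontal vectors,
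\begin{equation}\label{eq:split}
h_0+h_1+\LL\psi=h\quad\text{along }D_\R .
\end{equation}
By \eqref{eq:gbound}, $\psi=O(\rho^2)$ as $\rho\to0$. So we can fix $0<r\le1$ such that $\psi\le r/20$ and $h_0+h_1+\LL\psi\ge\frac12h$ on $\{\rho\le4r\}$. For $j\ge0$ put $\psi_j=\psi\circ\lambda_{2^{-j}}$, which is again invariant. By \eqref{eq:dil}, on $\{\rho\le2^{j+2}r\}$ we have
\begin{equation}\label{eq:scaled}
0\le\psi_j\le r/20,\qquad h_0+2^{-j}h_1+\LL\psi_j\ge\tfrac12h^{(2^j)} .
\end{equation}

\smallskip\noindent\textbf{Gluing.}
Put $c_j=(2^j-1)r$ for $j\ge-1$. Let $\ell_0=0$, and for $j\ge1$ let $\ell_j$ be the affine function of slope $1-2^{-j}$ which agrees with $\ell_{j-1}$ at $c_j$. Then
\begin{equation}\label{eq:gaps}
(\ell_{j+1}-\ell_j)(c_{j+2})=r\quad(j\ge0),\qquad(\ell_{j-1}-\ell_j)(c_{j-1})=r/2\quad(j\ge1).
\end{equation}
The sets $\Omega_j=\{c_{j-1}<\rho<c_{j+2}\}$, $j\ge0$, form a locally finite open cover of $D$. Define
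\[
u_j=\ell_j(\tilde\rho_j)+\psi_j,
\]
where $\tilde\rho_j$ is given by Lemma~\ref{lem:smooth} with $R=2^{j+2}r$. Add $1-2^{-j}$ times the Levi form inequality of that lemma to \eqref{eq:scaled}. If $\zeta$ is small enough, depending on $j$, we get
\begin{equation}\label{eq:uj}
|u_j-\ell_j(\rho)|\le r/10,\qquad h_0+h_1+\LL u_j\ge\tfrac14h^{(2^j)}\qquad\text{on }\overline{\Omega}_j .
\end{equation}

Let $\mathcal M$ be the regularized maximum with parameter $r/10$ \cite[Lemma I.5.18]{Dem}. It is smooth, convex and non-decreasing in each variable, and it commutes with adding one constant to all variables. It lies between $\max$ and $\max+r/10$. A variable which is smaller than another by at least $r/5$ can be omitted. Put
\[
u(F)=\mathcal M\big(u_j(F)\mid F\in\Omega_j\big).
\]
By \eqref{eq:gaps} and \eqref{eq:uj}, each boundary point of $\Omega_j$ lies in some $\Omega_k$, $k=j\pm1$, with $u_k\ge u_j+3r/10$ at that point. Hence $u$ is smooth. It is invariant, it equals $u_0=\psi$ near $D_\R$, and $-r/10\le u\le\rho+r/5$.

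At each point, $\LL u$ is bounded below by a convex combination of the $\LL u_j$ that occur there. On $\Omega_j$ we have $2^j\le2+2\rho/r$. So \eqref{eq:uj} gives a constant $c>0$ with
\[
h_0+h_1+\LL u\ge c\,h^{(1+\rho)} .
\]

\smallskip\noindent\textbf{The metric.}
The decomposition $TD=\ep\oplus\bigoplus_{a\le-2}\eg^{a,b}$ is orthogonal for every $h^{(t)}$. Let $\hat h$ be the orthogonal sum of $h_0+h_1+\LL u$ on the first summand and $h^{(1+u)}$ on the second. This is a smooth invariant hermitian metric.

Property (a) follows from Proposition~\ref{prop:crit}, because $\ii\del\bar\del u$ is closed. Property (b) follows from \eqref{eq:split}. After decreasing $c$ we have $\hat h\ge c\,h^{(1+\rho)}$ on all of $TD$. With Proposition~\ref{prop:rho} this gives the inequality in (c).

It remains to prove completeness. There is $r_0>0$ such that every closed $h$-ball of radius $r_0$ with centre in $\{\rho\le1\}$ is compact and lies in $\{\rho\le2\}$. Given $F\in D$, put $t=1+\rho(F)$, and let $\mathcal B$ be this ball about $\lambda_t^{-1}F$. On $\lambda_t\mathcal B$ we have $1+\rho\le3t$. Hence $\hat h\ge c'h^{(t)}$ there, with $c'>0$ independent of $F$. As $\lambda_t^*h^{(t)}=h$, a path from $F$ which leaves the compact set $\lambda_t\mathcal B$ has $\hat h$-length at least $\sqrt{c'}\,r_0$. So all $\hat h$-balls of some fixed radius are relatively compact, and $\hat h$ is complete.\qed

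\begin{corr}\label{cor:kahler}
Let $S$ be a complex manifold with a real graded-polarized variation of mixed Hodge structure whose period map is an immersion. Then $S$ is K\"ahler. If in addition the monodromy group $\Gamma$ is discrete and $S\to\Gamma\backslash D$ is proper, then $S$ has a complete K\"ahler metric.
\end{corr}

\begin{proof}
Local period maps differ by elements of $G_\R$, so the pullbacks of $\hat h$ glue to a K\"ahler metric. In the second case, the image of a Cauchy sequence converges in the complete metric space $\Gamma\backslash D$. By properness the sequence has a convergent subsequence, and hence converges.
\end{proof}

\subsection{Special Case: One-Motives}

\begin{prop}\label{prop:sharp}
Let $D$ be the domain of \S\ref{ssec:ex}, Example~2.
\begin{enumerate}
\item There is a vector $y\neq0$ in $\ep_1$, at a point where $\rho$ is smooth, with $\LL\rho(y)=-\|y\|^2$.
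\item No $G_\R$-invariant K\"ahler metric on $D$ is bounded below by a positive multiple of $h$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a split point $F$, and unit vectors $c\in H^{1,1}$, $b\in H^{1,0}$, $e\in H^{0,0}$ with $\bar c=c$ and $\bar e=-e$. In the notation of \S\ref{ssec:nec}, put $y=E_{\bar bc}+E_{eb}\in\ep_1$. Then $\|y\|^2=2$ and $[y,\bar y]=2E_{ec}$. The element $N=\ii E_{ec}$ is real and central in $\eg$. Let $F_t=e^{\ii tN}F$ for $t\in\R$.

(1) Here $K=K^{1,1}$ is a line, $B_1=B_2=0$ and $JA=g-1$. Hence $\rho=\|g-1\|$, where $g-1$ takes values in the real line $\ii\R N$. By \eqref{eq:flat2}, for $t\ne0$ we have $\LL\rho(y)=\pm\|[y,\bar y]\|=\pm\|y\|^2$ at $F_t$. The sign changes with that of $t$.

(2) Let $\omega$ be an invariant K\"ahler form. Regard $\xi_1=y+\bar y$, $\xi_2=\ii(y-\bar y)$ and $N$ as real vector fields on $D$. They preserve the closed form $\omega$, so
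\[
d\big(\omega(\xi_1,\xi_2)\big)=\pm\,\omega([\xi_1,\xi_2],\cdot\,)=\pm4\,\omega(N,\cdot\,).
\]
Since $\bar y$ stabilizes $F_t$, the complex structure takes $\xi_1$ to $\xi_2$ at $F_t$. It also takes $N$ to $dF_t/dt$. Thus $\omega(\xi_1,\xi_2)(F_t)$ is a positive function on $\R$, whose derivative is a fixed non-zero multiple of the squared $\omega$-length of $N$. That length therefore cannot be bounded away from zero. The $h$-length of $N$, however, is constant.
\end{proof}

\end{document}
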